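\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of the mixing bound under monotone censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Peres~\cite{CP} that
settled the Ding--Mossel conjecture: on an increasing set
$A\subseteq\{0,1\}^n$ of density $a$, the censored lazy walk satisfies
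\[
 \tmix(P)\le 13\,a^{-1}\log(e/a)\,n\log(en).
\]
The proof rests on two observations. Two independent sweeps through the
coordinates end at the same point with probability at least $2^{-n}$,
and this yields the Poincar\'e inequalities that we need. After a potential
is added to the expected hitting time of a large set, its exponential
moments satisfy a one-step recursion, and this replaces the multiscale
analysis of the Green function. Apart from textbook facts about Markov
chains, the only result we quote is hypercontractivity on the cube.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Mixing times; monotone censoring; systematic scan; Moser iteration.

\medskip
\noindent\textbf{2020 MSC.}
Primary 60J10; Secondary 05C81, 60E15.

\section{Main result and setup}\label{sec:setup}

Confining the lazy walk on the cube to an increasing set of fixed positive
density does not change the order $n\log n$ of its mixing time. The purpose
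of this paper is to give a simpler proof of the upper bound, with no loss in
the dependence on the density or in the numerical constant.

Denote by $\mu$ the uniform measure on $\Omega_n=\{0,1\}^n$. We fix a
nonempty set $A\subseteq\Omega_n$ that is \emph{increasing}, meaning that it
is closed under changing a coordinate from $0$ to $1$. Put $a=\mu(A)$ and
$\pi=\mu(\,\cdot\mid A)$, and let $x^{\oplus i}$ be the neighbor of $x$ in
direction $i$. The \emph{censored walk} $(X_t)_{t\ge0}$ moves from $x\in A$
to each neighbor $x^{\oplus i}\in A$ with probability $1/(2n)$ and holds
with the remaining probability. Its kernel $P$ is symmetric, and it is
irreducible since $1^n$ can be reached from every state. With
$\tau_B=\min\{t\ge0:X_t\in B\}$ and
$d(t)=\max_{x\in A}\|P^t(x,\cdot)-\pi\|_{\TV}$, the quantities of interest
are
\[
 \tmix(P)=\min\{t\ge0:d(t)\le1/4\},
 \qquad
 t_H^P(1/4)=\max_{x\in A,\ \pi(B)\ge1/4}\E_x\tau_B .
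\]

Ding and Mossel~\cite{DM} proved $\tmix(P)=O(n^3/a^2)$ through a conductance
estimate, and asked whether $O(n\log n)$ steps suffice when $a$ is bounded
below. Cohen~\cite{Cohen} bounded the relaxation time by $O(n^2/a)$ and
conjectured that $\tmix(P)=O(n\log n/a)$. Fei and Ferreira Pinto
Jr.~\cite{FFP} used a directed heat flow and an approximate FKG inequality to
reduce the relaxation time to $O(n/a)$, which gives $\tmix(P)=O(n^2/a)$. An
inductive proof of their Poincar\'e inequality, up to a factor of two, is due
to Chang, Sun, and Yu~\cite{CSY}. Oliveira Santos, Tripathi, and
Youssef~\cite{OSTY} showed that a logarithmic Sobolev inequality of the
required order holds for most increasing sets, but fails for some dense ones.

Chen~\cite{CP} answered the question of Ding and Mossel by proving that
$t_H^P(1/4)\le6148\,a^{-3}n\log(en)$, and Peres, in the appendix to that
paper, obtained \eqref{eq:main-mixing} below. Both arguments apply the
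theorem of~\cite{FFP} on random sections of the cube, cut the killed Green
function into level pieces, and sum estimates for the pieces. We know of no
other proof. The following statement contains both assertions of
\cite[Theorem~1.2]{CP}.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $A\subseteq\{0,1\}^n$ be nonempty and increasing. Then
\begin{equation}\label{eq:main-mixing}
 \tmix(P)\le\frac{13}{a}\log\Bigl(\frac ea\Bigr)\,n\log(en),
\end{equation}
and
\begin{equation}\label{eq:main-hitting}
 t_H^P(1/4)\le312\,a^{-2}n\log(en).
\end{equation}
\end{theorem}

The closest earlier argument is Peres's appendix, from which we keep three
ingredients: the form of the weighted inequality \eqref{eq:weighted}, the
potentials $h_\rho$, and the passage from hitting to mixing, which goes back
to Basu, Hermon, and Peres~\cite{BHP}. All three are proved here. Two steps
are new. First, we obtain \eqref{eq:weighted} and the spectral gap from a
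collision estimate, so the theorem of~\cite{FFP} is not needed. Second, we
apply \eqref{eq:weighted} to an exponential of the expected hitting time,
chosen so that the weight cancels. This removes the Green function, its
truncations and level set bounds, and the summation by parts over scales.
Iterating a reverse H\"older inequality to bound a subsolution is the method
of Moser~\cite{Moser}; for recursions between exponential moments, see also
Aida and Stroock~\cite{AS}.

\subsection{Proof outline}

Let $L=n(I-P)$, let $T_\rho$ be the noise operator, and let
$F_\rho=T_\rho\one_A$. Sweeping through a random set of coordinates shows
that, for $p\ge1$ and $\rho=1-1/p$,
\[
 \pi(F_\rho f^2)-\pi(f\,T_\rho f)\le\frac4p\,\pi(f\,Lf).
\]
The function $g(x)=\frac a{2n}\E_x\tau_B$ satisfies $Lg\le a/2$, and there
is a potential $h_\rho$ of size $O(\log(en))$ with $Lh_\rho\le F_\rho-a$. For
$f^2=e^{p(g+h_\rho)}$, the right side above is therefore at most
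$\pi(F_\rho f^2)-\frac a2\pi(f^2)$. The terms containing $F_\rho$ cancel, and
hypercontractivity gives
\[
 \|e^{g+h_\rho}\|_p\le(2/a)^{1/p}\,\|e^{g+h_\rho}\|_{p-1/2}.
\]
We iterate up to $p=n$, where the norm is within a factor of two of the
maximum. The exponents $1/p$ add up to $O(\log n)$, so that
$\max g=O(\log(e/a)\log(en))$ when $B$ is large.

\subsection{Notation}

For functions on $A$ we use $\langle f,g\rangle=\pi(fg)$ and
$\|f\|_p=\pi(|f|^p)^{1/p}$, where $\pi(f)$ is the mean of $f$. When an
operator on the whole cube acts on such a function, the function is first
extended by zero. Logarithms are to base $e$. It is convenient to measure
time in units of
\[
 \sigma=\frac na\log\frac ea\ \ge n .
\]

After the standard facts in Section~\ref{sec:prelim}, the two new steps
occupy Sections~\ref{sec:sweep} and~\ref{sec:holder}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

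\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinate updates and mixing estimates}

Let $P_i$ be the kernel that sends $x$ to a uniform point of
$\{x,x^{\oplus i}\}\cap A$. Each $P_i$ is an orthogonal projection on
$L^2(\pi)$, and $P=\frac1n\sum_iP_i$. In particular, the spectrum of $P$ lies
in $[0,1]$. The operator $L=n(I-P)$ is given by
\begin{equation}\label{eq:L}
 Lf(x)=\frac12\sum_{i:\,x^{\oplus i}\in A}\bigl(f(x)-f(x^{\oplus i})\bigr),
\end{equation}
and we set $\cD(f)=\langle f,Lf\rangle=\sum_i\|f-P_if\|_2^2$.
Cauchy--Schwarz applied to $\int_t^se^{u/2}\,du$ gives
$(e^{s/2}-e^{t/2})^2\le\frac14(e^s-e^t)(s-t)$. Summing this over the edges of
$A$, we get
\begin{equation}\label{eq:chain}
 \cD(e^{G/2})\le\tfrac14\langle e^G,LG\rangle
 \qquad\text{for all }G:A\to\R .
\end{equation}

We use two textbook estimates \cite[Chapters~4 and~12]{LP}. If the spectral
gap of $P$ is at least $\gamma$, then for all integers $t,k\ge0$,
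\begin{equation}\label{eq:textbook}
 d(t)\le\tfrac12|A|^{1/2}e^{-\gamma t},
 \qquad
 d\bigl(k\,\tmix(P)\bigr)\le2^{-k}.
\end{equation}

\subsection{The noise operator}

For $R\subseteq[n]$, let $K_R$ be the kernel on $\Omega_n$ that replaces the
coordinates in $R$ by independent fair bits. Thus $K_R(x,y)=2^{-|R|}$ if $x$
and $y$ agree outside $R$, and $K_R(x,y)=0$ otherwise. For $\rho\in[0,1]$,
the noise operator is $T_\rho=\E K_R$, where $R$ contains each coordinate
independently with probability $1-\rho$. We write $F_\rho=T_\rho\one_A$. This
function is increasing on $\Omega_n$, and $F_0=a$.

The hypercontractive inequality of Bonami and Beckner~\cite{Bonami,Beckner}
says that every $f:\Omega_n\to\R$ satisfies
\[
 \mu(f\,T_\rho f)=\mu\bigl((T_{\sqrt\rho}f)^2\bigr)
 \le\mu\bigl(|f|^{1+\rho}\bigr)^{2/(1+\rho)}.
\]
If $f$ vanishes outside $A$, we may divide by $a$ and use
$a^{2/(1+\rho)}\le a$ to obtain
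\begin{equation}\label{eq:hyper}
 \langle f,T_\rho f\rangle\le\|f\|_{1+\rho}^2 .
\end{equation}

\section{Poincar\'e inequalities from a single sweep}\label{sec:sweep}

For $R=\{i_1<\dots<i_m\}\subseteq[n]$, the \emph{sweep}
$S_R=P_{i_1}\cdots P_{i_m}$ updates each coordinate in $R$ once. Its
transpose is $S_R^*=P_{i_m}\cdots P_{i_1}$, so $S_RS_R^*$ is a symmetric
Markov kernel on $A$. This kernel dominates uncensored resampling.

\begin{lemma}\label{lem:collision}
For all $x,y\in A$, we have $S_RS_R^*(x,y)\ge K_R(x,y)$.
\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ agree outside $R$. The left side equals
$\sum_zS_R(x,z)S_R(y,z)$, the probability that independent sweeps from $x$
and $y$ end at the same point. Since $A$ is increasing, an update of
coordinate $i$ either produces a fair bit or is forced to leave that
coordinate equal to $1$. Given the past, the two new bits agree surely if
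both are forced, and with probability $1/2$ otherwise. No coordinate is
updated twice, so the final states coincide with probability at least
$2^{-|R|}$.
\end{proof}

To compare a sweep with the walk we use a version of Gao's quantum union
bound~\cite{Gao}, with the proof of O'Donnell and Venkateswaran~\cite{OV}.
Anshu, Arad, and Vidick~\cite{AAV} applied this bound to spectral gaps.

\begin{lemma}\label{lem:projections}
Let $\|f\|_2=1$ and $r=\|S_R^*f\|_2$. Then $r\le1$ and
\[
 1-r^2\le(1+r)^2\sum_{i\in R}\|f-P_if\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $f_0=f$, $f_j=P_{i_j}f_{j-1}$, and $v_j=f_{j-1}-f_j$. Then $v_j$ is
orthogonal to the range of $P_{i_j}$, so $\sum_j\|v_j\|_2^2=1-r^2$ by
Pythagoras. The same orthogonality and Cauchy--Schwarz give
\[
 1-r\le\langle f,f-f_m\rangle
 =\sum_{j=1}^m\langle f-P_{i_j}f,v_j\rangle
 \le\Bigl(\sum_{i\in R}\|f-P_if\|_2^2\Bigr)^{1/2}(1-r^2)^{1/2}.
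\]
If $r<1$, square and multiply by $(1+r)/(1-r)$. If $r=1$, there is nothing
to prove.
\end{proof}

The two lemmas give both of the functional inequalities that we need. The
first appears, with $2$ in place of $4$, in the proof of
\cite[Lemma~A.2]{CP}, where it is derived from~\cite{FFP}. The second is the
Poincar\'e inequality of~\cite{FFP} up to a factor of two.

\begin{proposition}\label{prop:poincare}
For every $f:A\to\R$ and every $\rho\in[0,1]$,
\begin{equation}\label{eq:weighted}
 \pi(F_\rho f^2)-\langle f,T_\rho f\rangle\le4(1-\rho)\cD(f).
\end{equation}
Also $a\Var_\pi(f)\le2(2-a)\cD(f)$, and hence the spectral gap of $P$ is at
least $1/(2\sigma)$.
\end{proposition}

\begin{proof}
Normalize so that $\|f\|_2=1$, and let $r=\|S_R^*f\|_2$. By
Lemmas~\ref{lem:collision} and~\ref{lem:projections},
\begin{equation}\label{eq:sweep}
\begin{split}
 \frac12\sum_{x,y\in A}\pi(x)K_R(x,y)\bigl(f(x)-f(y)\bigr)^2
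 &\le\langle f,(I-S_RS_R^*)f\rangle=1-r^2\\
 &\le(1+r)^2\sum_{i\in R}\|f-P_if\|_2^2 .
\end{split}
\end{equation}
Bound $(1+r)^2$ by $4$ and average over the random set $R$ that defines
$T_\rho$. The right side becomes $4(1-\rho)\cD(f)$. On the left, $K_R$
becomes $T_\rho$, and expanding the square gives \eqref{eq:weighted}.

Next suppose that $\pi(f)=0$, and take $R=[n]$. Since $K_{[n]}(x,y)=a\pi(y)$
on $A\times A$, the left side of \eqref{eq:sweep} equals $a$. Thus
$r^2\le1-a$, and
\[
 a\le(1+r)^2\cD(f)\le2(1+r^2)\cD(f)\le2(2-a)\cD(f).
\]
The bound on the gap follows because $2-a\le\log(e/a)$.
\end{proof}

\section{Potentials and a reverse H\"older inequality}\label{sec:holder}

For $\rho\in[0,1]$ and $x\in\Omega_n$, define
\[
 h_\rho(x)=\int_0^\rho\bigl(F_u(x)-F_u(1^n)\bigr)\,\frac{du}u .
\]
The integrand is a polynomial in $u$, because $F_0$ is constant. Up to
scaling and an additive constant, this is the potential of
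\cite[Lemma~A.3]{CP}. We have chosen the constant so that $h_\rho$ is
monotone in $\rho$.

\begin{lemma}\label{lem:potential}
For each $x$, the value $h_\rho(x)$ is nonincreasing in $\rho$ and is at
least $-1-\frac12\log n$. Moreover, $Lh_\rho\le F_\rho-a$ on $A$.
\end{lemma}

\begin{proof}
Since $F_u$ is increasing, the integrand is nonpositive, which gives the
monotonicity in $\rho$. By Cauchy--Schwarz, any two probability measures
satisfy $\|\nu-\nu'\|_{\TV}^2\le1-(\sum_z\sqrt{\nu(z)\nu'(z)})^2$. For the
product measures $T_u(x,\cdot)$ and $T_u(1^n,\cdot)$, the sum factors over
the coordinates, and each factor is $1$ or $\sqrt{1-u^2}$. Hence
$(F_u(1^n)-F_u(x))^2\le1-(1-u^2)^n\le\min\{1,nu^2\}$, and
\[
 -h_\rho(x)\le\int_0^1\min\{1,u\sqrt n\}\,\frac{du}u=1+\tfrac12\log n .
\]

Let $L_0$ be the operator \eqref{eq:L} for the full cube. On a Walsh
character of degree $k$, the operators $L_0$ and $T_u$ act as multiplication
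by $k$ and $u^k$. Therefore $L_0F_u=u\,\partial_uF_u$, and
$L_0h_\rho=F_\rho-a$. For $x\in A$, we obtain $Lh_\rho(x)$ from
$L_0h_\rho(x)$ by deleting the terms with $x^{\oplus i}\notin A$. In those
terms $x^{\oplus i}$ lies below $x$, so they are nonnegative because $h_\rho$
is increasing on $\Omega_n$.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:holder}
Suppose that $g:A\to\R$ satisfies $Lg\le a/2$. For $p\ge1$, let
$w_p=\exp(g+h_{1-1/p})$. Then $\pi(e^g)\le2\pi(e^{g/2})^2$, and
\begin{equation}\label{eq:recursion}
 \|w_p\|_p\le(2/a)^{1/p}\,\|w_{p-1/2}\|_{p-1/2}
 \qquad\text{for all }p\ge3/2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $p\ge1$, $\rho=1-1/p$, and $f=w_p^{p/2}$. Applying \eqref{eq:weighted},
\eqref{eq:chain}, and Lemma~\ref{lem:potential} in turn,
\[
 \pi(F_\rho f^2)-\langle f,T_\rho f\rangle
 \le\frac4p\,\cD(f)
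 \le\langle f^2,L(g+h_\rho)\rangle
 \le\pi(F_\rho f^2)-\frac a2\,\pi(f^2).
\]
After cancelling $\pi(F_\rho f^2)$, we are left with
\[
 \frac a2\,\pi(f^2)\le\langle f,T_\rho f\rangle .
\]
When $p=1$ we have $f=e^{g/2}$ and $T_0f=a\pi(f)$, which gives the first
claim. In general $p(1+\rho)/2=p-1/2$, so \eqref{eq:hyper} yields
\[
 \frac a2\,\|w_p\|_p^p\le\|f\|_{1+\rho}^2=\|w_p\|_{p-1/2}^p .
\]
For $p\ge3/2$, Lemma~\ref{lem:potential} gives $w_p\le w_{p-1/2}$ pointwise,
and \eqref{eq:recursion} follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The hitting time bound}

\begin{proposition}\label{prop:hitting}
If $B\subseteq A$ and $\pi(B)\ge24/25$, then
\[
 \max_{x\in A}\E_x\tau_B\le H:=\sigma(4\log n+6.2).
\]
\end{proposition}

\begin{proof}
Let $g(x)=\frac a{2n}\E_x\tau_B$. Conditioning on the first step gives
$Lg=a/2$ outside $B$, while on $B$ we have $g=0$ and $Lg\le0$. Thus
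Proposition~\ref{prop:holder} applies. The function $f=e^{g/2}$ equals $1$ on
$B$, so
\[
 \frac{\|f\|_2}{\sqrt2}\le\pi(f)
 \le1+\pi(A\setminus B)^{1/2}\|f\|_2\le1+\frac{\|f\|_2}5 .
\]
It follows that $\|f\|_2\le2$, that is, $\|w_1\|_1\le4$.

Now apply \eqref{eq:recursion} for $p=\frac32,2,\frac52,\dots,n$. The
exponents $1/p$ sum to $\sum_{m=3}^{2n}2/m\le2\log n$. Since $|A|\le2^n$,
\[
 \max_Aw_n\le2\|w_n\|_n\le8\,(2/a)^{2\log n}.
\]
Take logarithms and use the lower bound on $h_\rho$ from
Lemma~\ref{lem:potential}:
\[
 g\le\Bigl(2\log\frac2a+\frac12\Bigr)\log n+1+\log8
 \le(2\log n+3.1)\log\frac ea .
\]
Here we used $2\log2+\frac12<2$ and $\log8<2.1$. Multiplying by $2n/a$
finishes the proof.
\end{proof}

\subsection{From hitting to mixing}

As in \cite{BHP} and \cite[Lemma~A.6]{CP}, we run the walk until it reaches a
set from which the probability of a given event equilibrates within a few
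relaxation times. A telescoping sum takes the place of the maximal inequality
used in those papers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $|A|\ge2$. By Proposition~\ref{prop:poincare}, the eigenvalues
of $I-P$ on functions of mean zero lie in $[\gamma,1]$, where
$\gamma=1/(2\sigma)$. Fix $E\subseteq A$, and set
\[
 \phi=\one_E-\pi(E),\qquad k=\lceil8\sigma\rceil,\qquad
 M=\sum_{j\ge k}|(I-P)P^j\phi| .
\]
For $j\ge k$, the function $s(1-s)^j$ decreases on $[\gamma,1]$. As
$\|\phi\|_2\le1/2$, we get
\[
 \|M\|_2\le\frac12\sum_{j\ge k}\gamma(1-\gamma)^j
 \le\frac{e^{-4}}2<\frac1{100}.
\]
By Chebyshev's inequality, $B=\{M\le1/20\}$ has $\pi(B)\ge24/25$. Since
$P^j\phi\to0$, telescoping shows that $|P^j\phi|\le1/20$ on $B$ for every
$j\ge k$.

Fix $x\in A$ and let $m_j=\E_x(\tau_B-j)_+$. By
Proposition~\ref{prop:hitting} and the Markov property at time $j$,
\[
 m_j\le H\,\Prob_x(\tau_B>j)=H(m_j-m_{j+1}).
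\]
Hence $m_j\le He^{-j/H}$, and Markov's inequality gives
$\Prob_x(\tau_B>j+H)\le e^{-j/H}$. In particular,
$\Prob_x(\tau_B>t)\le1/5$ for $t=\lceil H\log5\rceil+\lceil H\rceil$.
Applying the strong Markov property on $\{\tau_B\le t\}$, we find
\[
 |P^{t+k}(x,E)-\pi(E)|=|P^{t+k}\phi(x)|\le\frac1{20}+\frac15=\frac14 .
\]
Neither $t$ nor $k$ depends on $x$ or $E$, so
\begin{equation}\label{eq:final}
 \tmix(P)\le(1+\log5)H+8\sigma+3 .
\end{equation}

It remains to check the constant $13$. If $n\ge100$, then $\sigma\ge100$ and
$\log n>4.6$. Since $1+\log5<2.61$, inequality \eqref{eq:final} gives
\[
 \tmix(P)\le\sigma(10.5\log n+24.5)\le13\sigma\log(en).
\]
If $n\le100$, the first estimate in \eqref{eq:textbook} gives
\[
 \tmix(P)\le\sigma\bigl((n+2)\log2+1\bigr)\le13\sigma\log(en).
\]
By concavity of the logarithm, the last inequality needs checking only at
$n=1$ and $n=100$, where it follows from $3.1<13$ and $71.8<72.8$. This
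proves \eqref{eq:main-mixing}.

Finally, let $B$ be any set with $\pi(B)\ge1/4$. By the second estimate in
\eqref{eq:textbook}, the walk is in $B$ after $3\tmix(P)$ steps with
probability at least $1/8$, whatever its starting point. Hence
$\E_x\tau_B\le24\,\tmix(P)$. Together with \eqref{eq:main-mixing} and
$\log(e/a)\le1/a$, this proves \eqref{eq:main-hitting}.
\end{proof}

\end{document}
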